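# The Separation Time of Floating-Point Logistic Orbits Obeys Limit Laws Set by the Computational Mode and the Expression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivalent expressions of the logistic map produce different floating-point orbits. Yabuki and Tsuchiya observed that the time these orbits need to separate is insensitive to the expressions in plain double precision, but depends on them when extended registers are used. We prove limit laws for this time, for almost every chaotic parameter, with $p$ stored bits and $g$ extra register bits. The rounding errors of a computed orbit can be coupled with independent random inputs for $p/(\log p)^4$ iterations, which is optimal up to logarithms. For fixed $g$, all pairs of expressions separate at asymptotically the same time. For $2^g$ between $p^{1/2+\beta}$ and $p^{1-\beta}$, separation is delayed by an exponential time of order $2^g$, with a rate determined by the pair. At fully developed chaos, bitwise agreement is lost at the much larger rate $\frac{4+15\sqrt2}{14\pi}2^{-g/2}$.

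## 1. Introduction

A program for the logistic map
$$f(x)=ax(1-x)$$
must fix an order of operations, and the processor may keep intermediate results to more bits than it stores. Both choices change the computed orbit.

Yabuki & Tsuchiya [2013] compared six expressions in two modes, with 53 and 64 bits for intermediate results. They plotted the fraction $R$ of parameters and initial values for which two computed orbits have separated by a given time. With 53 bits, all fifteen pairs of expressions gave one sharp transition. With 64 bits they gave fifteen later and gentler transitions, in a definite order. These findings are numerical.

Here we prove limit laws for such transitions as the precision grows. The arithmetic is deterministic, and only the initial value is random. The main difficulty is that rounding errors must be controlled over a number of iterations that grows with the precision. The earlier independence theorems for nonlinear maps that we know of keep this number fixed.

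Section 2 describes the setting. Section 3 states the independence theorem. Section 4 gives the law of the first bitwise disagreement, and Section 5 that of the separation time. Section 6 discusses the limits of the results. The proofs are in the Appendix.

## 2. Computational Modes, Expressions and Parameters

In the mode $[p:p+g]$, each operation is rounded to $p+g$ significant bits, and the result of each iteration is then rounded to $p$ bits. Rounding is to nearest, with ties to even, and the exponent range is unbounded. The parameter is stored as the nearest $p$-bit number $a_p$. We let $p\to\infty$, assume $2^g\le p^A$ for an arbitrary fixed $A$, and put
$$n_p=\lfloor p/(\log p)^4\rfloor .$$

Let $F_1,\dots,F_6$ be the computed maps given by

| | | | |
|---|---|---|---|
| (L1) | $(ax)(1-x)$ | (L4) | $a(x-xx)$ |
| (L2) | $a(x(1-x))$ | (L5) | $ax-(ax)x$ |
| (L3) | $(a-ax)x$ | (L6) | $ax-a(xx)$ |

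Let $x$ be uniform on a closed interval $I\subset(0,1)$ with dyadic endpoints. For a pair $i\ne j$ set
$$X_0=X_0'=2^{-p}\lfloor2^px\rfloor,\qquad X_{k+1}=F_i(X_k),\qquad X'_{k+1}=F_j(X'_k).$$
We write $x_k=f^k(x)$ and $\Lambda_k=(f^k)'$.

We call $a\in(3,4)$ *admissible* if, for some $c,C>0$:

- **(H1)** $|\Lambda_k(a/4)|\ge ce^{ck}$ for all $k\ge1$ (the Collet–Eckmann condition).
- **(H2)** $|f^k(1/2)-1/2|\ge ck^{-2}$ for all $k\ge1$.
- **(H3)** $|m_2a^2+m_1a+m_0|\ge c|m|^{-C}$ for all nonzero $m\in\mathbb Z^3$.

Almost every parameter without an attracting cycle satisfies (H1) and (H2) [Avila & Moreira, 2005], and almost every real number satisfies (H3).

We also call $a=4$ admissible; it satisfies (H1) and (H2). There $F_1=F_2=F_3$ and $F_4=F_5=F_6$ [Yabuki & Tsuchiya, 2013], so at $a=4$ we consider only (L1) and (L5).

For admissible $a$, let $\mu$ be the absolutely continuous invariant probability measure of $f$, and let $\lambda=\int\log|f'|\,d\mu>0$.

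## 3. Independence of Rounding Errors

Diamond & Vladimirov [1998] proved asymptotic independence of quantization errors for maps rounded to a grid. Related results are due to Flockermann [2002], Vladimirov [2015] and Guihéneuf & Monge [2022]. These works treat linear maps, or a fixed number of iterations as the grid is refined. Guihéneuf and Monge report numerically that their fixed-time asymptotics persist for times logarithmic in the grid size. We take from these works the idea of relating errors to a torus by a triangular change of variables.

In our setting the errors within one iteration are dependent, so we first describe them. Put $N=2^{p-3}$ and
$$\Psi(x)=(ax,\;x-x^2,\;f(x)).$$
A subscript $p$, as in $\Psi_p$ or $f_p$, means that $a$ is replaced by $a_p$. The roundings made at a state $X$ are governed by the residues modulo 1
$$\omega=N\Psi_p(X),\qquad \nu=NX,\qquad \alpha=Na_p\in\{0,\tfrac12\}.$$

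For $z\in[2^{e-1},2^e)$ let $h(z)=2^{e-3}$ and $u(z)=2^{-g}h(z)$. These are the spacings of stored and register numbers near $z$, in units of $1/N$. Let $[t]_u$ be the nearest multiple of $u$, with ties to even. Attach a phase $t_z$ to each intermediate quantity $z$:

| $z$ | $1-x$ | $ax$ | $x^2$ | $x-x^2$ | $a-ax$ | $ax^2$ | $f=f(x)$ |
|---|---|---|---|---|---|---|---|
| $t_z$ | $-\nu$ | $\omega_1$ | $\nu-\omega_2$ | $\omega_2$ | $\alpha-\omega_1$ | $\omega_1-\omega_3$ | $\omega_3$ |

If $z$ carries an error $s$ before rounding, its error afterwards is $\langle s\rangle_z=[t_z+s]_{u(z)}-t_z$. With $e_0=\langle0\rangle_{1-x}$, $e_1=\langle0\rangle_{ax}$ and $e_2=\langle0\rangle_{x^2}$, define
$$
\begin{aligned}
s_1&=(1-x)e_1+axe_0, & s_4&=a\langle-e_2\rangle_{x-x^2},\\
s_2&=a\langle xe_0\rangle_{x-x^2}, & s_5&=e_1-\langle xe_1\rangle_{ax^2},\\
s_3&=x\langle-e_1\rangle_{a-ax}, & s_6&=e_1-\langle ae_2\rangle_{ax^2},\\
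Y_j&=[\omega_3+s_j]_{u(f)}, & V_j(x,\nu,\omega)&=[Y_j]_{h(f)}.
\end{aligned}\tag{1}
$$
Here $\omega\in\mathbb R^3$ and $\nu\in h(x)\mathbb Z$. Thus $Y_j$ describes the register result and $V_j$ the stored one; Lemma 2 makes this exact.

At $a=4$ the product $ax$ is exact. We then put $\omega_1=4\nu$ in (1) and keep only the third components of $\Psi$ and $\omega$. All tori and cubes below are then one-dimensional.

**Theorem 1.** *Let $a$ be admissible and $B>0$. For large $p$ one can construct, jointly with $x$:*

- *a point $\tilde x$, uniform on $I$, with $|\tilde x-x|\le2^{1-p/4}$;*
- *independent uniform variables $\omega^{(k)}\in\mathbb R^3/\mathbb Z^3$, also independent of $(\tilde x,\,NX_0\bmod1)$;*

*such that, with probability at least $1-p^{-B}$,*
$$\operatorname{dist}\big(N\Psi_p(X_k)-\omega^{(k)},\,\mathbb Z^3\big)\le p^{-B}\qquad(0\le k<n_p).$$

The range is optimal up to a factor $O(\log^3p)$. Indeed, $X_0$ takes at most $2^p$ values, so the same event over $n$ iterations has probability at most $2^p(2p^{-B})^n$. This forces $n=O(p/\log p)$.

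## 4. First Disagreement of Two Expressions

Let $\tau=\min\{k:X_k\ne X'_k\}$. For $a<4$, let $v_j(x,\omega)$ be the function $Y_j$ of (1) with $g=0$ and $\nu=\alpha=0$, and put
$$r_{ij}(x)=\frac1{h(f(x))}\int_{[0,1]^3}\big|\lfloor v_i\rfloor-\lfloor v_j\rfloor\big|\,d\omega,\qquad\kappa_{ij}=\int r_{ij}\,d\mu.\tag{2}$$

**Theorem 2.** *Let $a$ be admissible, and let $g\to\infty$, $n/g\to\infty$ and $n\le n_p$. Then*
$$\mathbb P(\tau\le n)=(1+o(1))\,(1-e^{-n\Gamma}),\qquad
\Gamma=\begin{cases}\kappa_{ij}\,2^{-g}, & a<4,\\[1mm] \dfrac{4+15\sqrt2}{14\pi}\,2^{-g/2}, & a=4.\end{cases}$$
*All fifteen constants $\kappa_{ij}$ are positive and finite. In particular, if $\Gamma n_p\to\infty$, then $\Gamma\tau$ converges in law to a standard exponential variable.*

Thus at $a=4$ it takes two extra register bits to double the duration of agreement. The reason is that orbits come arbitrarily close to $1$, where (L4)–(L6) suffer cancellation.

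For $x>1/2$ the rate has a simpler form. Put $s_j^*=s_j$ and $h_j=h(f)$ for $j\le4$. Put $s_5^*=(1-x)e_1$, $s_6^*=e_1-ae_2$ and $h_5=h_6=h(ax^2)$. Then, with $g=\nu=\alpha=0$ and $\omega$ uniform,
$$r_{ij}(x)=\frac{\mathbb E\,\big|s_i^*-s_j^*+\tfrac12(h_i-h_j)\big|}{h(f(x))}.\tag{3}$$

Now let $x\to1$, where cancellation is strongest, and then let $a\to4$. The variables $4e_1$ and $4ae_2$ become independent and uniform on $[-1,1]$. The pair 36, for example, gives $\mathbb E|2U+U'+1|=4/3$ for two such variables. The full list is:

| Pairs | 36 | 26, 16 | 35, 46, 45, 25, 15 | 34, 56 | 13, 14, 23, 24 | 12 |
|---|---|---|---|---|---|---|
| $\lim 4h(f)\,r_{ij}$ | $4/3$ | $13/12$ | $1$ | $2/3$ | $1/2$ | $0$ |

Yabuki and Tsuchiya observed the order 36, 26, 35, 16, 46, 45, 25, 15, 34, 56, 13, 14, 23, 24, 12. It is compatible with the table except for the neighbouring pairs 35 and 16. This is only a comparison, since their curves average over $a$ and $x$.

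## 5. Separation of Orbits

The divergence of equivalent programs was studied numerically by Colonna [1993] and by Oteo & Ros [2007]. Nepomuceno & Martins [2016] used it to bound simulation errors from below. The usual estimate of the divergence time divides the logarithm of the required amplification by $\lambda$. It leaves out the fact that orbits differing in their last bits can merge again.

Fix $0<\gamma<1$ and the threshold $\varepsilon=2^{-\gamma p}$. The threshold $10^{-6}$ at $p=53$ corresponds to $\gamma\approx0.38$. Put
$$T=\min\{k:|X_k-X_k'|>\varepsilon\},\qquad t_p=\frac{(1-\gamma)p\log2}{\lambda},$$
$$T^*(\varepsilon)=\min\{k:2^{-p}|\Lambda_k(x)|>\varepsilon\}.$$
Neither $t_p$ nor $T^*$ depends on the expressions.

Merging is described by the following chain. For $y_k=f^k(y)$ and independent uniform $U_k\in[0,1]$, set
$$D_0=h(y),\qquad D_{k+1}=[U_k+f'(y_k)D_k]_{h(y_{k+1})}-[U_k]_{h(y_{k+1})}.\tag{4}$$
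Let $q(y)$ be the probability that it never reaches $0$, and put
$$\tilde\kappa_{ij}=\int r_{ij}(y)\,q(f(y))\,d\mu(y).$$

**Theorem 3.** *Let $a$ be admissible and $0<\beta<1/4$.*

*(i) If $g\ge0$ is fixed, then for every pair*
$$\lim_{K\to\infty}\liminf_{p\to\infty}\mathbb P\big(T^*(\varepsilon/K)\le T\le T^*(K\varepsilon)\big)=1,$$
*and $(T-t_p)/p^{1/2+\beta}\to0$ in probability.*

*(ii) If $a<4$ and $p^{1/2+\beta}\le2^g\le p^{1-\beta}$, then $0<\tilde\kappa_{ij}\le\kappa_{ij}$, and for all real $t$,*
$$\mathbb P(T\le t_p+t\,2^g)\longrightarrow1-e^{-\tilde\kappa_{ij}\max(t,0)}.$$

Part (i) also determines the limit of the ratio $R$. If $f$ has an attracting cycle, almost every orbit tends to it. By contraction the computed orbits then stay within $O(2^{-p})$ of the exact one, so $T=\infty$ for large $p$. Hence, for fixed $g$ and $a$ uniform on a subinterval of $[3,4]$, dominated convergence gives
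$$\mathbb P(T\le tp)\longrightarrow\mathbb P\big(a\text{ is admissible and }t\lambda(a)>(1-\gamma)\log2\big)$$
for all but countably many $t>0$. This is a single curve for all fifteen pairs.

## 6. Conclusions

With a bounded number of extra register bits, changing the expressions acts like changing the threshold by a bounded factor. With more bits, separation waits for a rare rounding event that is not undone by merging. The rate of such events is determined by the two expressions.

The theorems are asymptotic and do not certify numerical values at $p=53$. Moreover, the mode $[53:64]$ has $2^g\approx p^{1.9}$. For $a<4$ and growth of this kind, Theorem 2 gives only the initial part of the law of $\tau$. The whole law would require control over many more than $p$ iterations, which we have not obtained. The virtual periods also lie outside this range.

## Appendix

Constants may depend on $a$, $I$ and the fixed exponents. Vector norms are maximum norms, and $e(t)=e^{2\pi\mathrm it}$.

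### A.1. Exact orbits

We use three published consequences of (H1). Below, $0<\vartheta<1$.

- **(P1)** The measure $\mu$ exists and is ergodic. Both $\mu(E)$ and $|f^{-k}E|$ are at most $C|E|^{1/3}$, uniformly in $k$ [Nowicki & van Strien, 1991; Bruin *et al.*, 2008]. Lebesgue measure is also ergodic [Blokh & Lyubich, 1991], so invariant properties holding $\mu$-a.e. hold Lebesgue-a.e.
- **(P2)** Some iterate of $f$ has, on each ergodic component of $\mu$, correlations at lag $l$ bounded by $C\vartheta^l$ times the Lipschitz norms of the observables [Keller & Nowicki, 1992; Young, 1992].
- **(P3)** The filled Julia set has empty interior. There is $r_0\in(0,1)$ such that, for $y\in[0,1]$, each component of the complex preimage $f^{-k}B(y,r_0)$ has diameter at most $C\vartheta^k$ [Przytycki & Rohde, 1998; Przytycki *et al.*, 2003].

Let $\delta(x)$ be the least distance from $x$, or from one of the seven quantities $z$ in Section 3, to $\{0\}\cup2^{\mathbb Z}$. Then $|f'|\ge\delta^{1/2}$ and $|\{\delta<s\}|\le Cs^{1/3}$. By (P1),
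$$|\{x:\delta(x_k)<s\}|\le Cs^{1/9}.\tag{5}$$
Put $S(y)=\sum_{l\ge1}|\Lambda_l(y)|^{-1}$.

**Lemma 1.** *For every $\beta>0$ and almost every $x$, with constants depending on $x$ and $\beta$,*
$$\delta(x_k)\ge c(k+1)^{-10},\qquad S(x_k)\le C(k+1)^4,\qquad\log|\Lambda_k(x)|=\lambda k+O(k^{1/2+\beta}).$$

*Proof.* The first bound follows from (5) and Borel–Cantelli.

Similarly, by (P1), the distance from $x_{k+l}$ to the at most $l$ critical values of $f^l$ is at least $\rho=c(k+1)^{-4}l^{-5}$, for all $k\ge0$ and $l\ge1$. We may assume $\rho\le r_0$. Cauchy's estimate for the inverse branch on $B(x_{k+l},\rho)$, together with (P3), gives $|\Lambda_l(x_k)|^{-1}\le C\vartheta^l/\rho$. Summing over $l$ proves the second bound.

For the third, let $\varphi_M=\max(\log|f'|,-10\log M)$. By (P1) it is bounded in $L^2(\mu)$. It differs from $\log|f'|$ on a set of measure $O(M^{-3})$, and by $O(M^{-3})$ in $L^1(\mu)$.

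Group the terms of its Birkhoff sums into blocks whose length is the iterate in (P2). The blocks have the same mean on every component, and covariances $O(\min(1,M^{20}\vartheta^l))$. A sum of $l$ consecutive terms therefore has variance $O(l\log M)$. By the Rademacher–Menshov inequality, the largest centred partial sum up to time $M$ has second moment $O(M\log^3M)$. Chebyshev's inequality and Borel–Cantelli along powers of $2$ give the bound $\mu$-a.e., hence Lebesgue-a.e. ∎

### A.2. One iteration

Call $\omega$ *$\eta$-safe* for $(x,\nu)$ if, for every multiplication in the six programs, the corresponding rounding argument in (1) is at distance at least $\eta$ from a tie. At $a=4$ this refers only to the inexact multiplications in (L1) and (L5).

**Lemma 2.** *Let $0<\eta\le\delta(x)$.*

*(a) The unsafe part of the unit cube has measure at most $C2^g\eta/\delta(x)$.*

*(b) There is an absolute $c_0>0$ with the following property. Let $\omega$ be $\eta$-safe, let $X$ be a $p$-bit number with $NX\equiv\nu\pmod 1$, and let $M\in\mathbb Z^3$. If $2^{-p}$, $|X-x|$ and $|N\Psi_p(X)+M-\omega|$ are at most $c_0\eta$, then*
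$$NF_j(X)+M_3=V_j(x,\nu,\omega).$$

*Proof.* Each argument in question has the form $\pm\omega_l$ plus a function of $\nu,\omega_1,\dots,\omega_{l-1}$. It is therefore uniform modulo 1. Ties are spaced at least $2^{-g}\delta(x)/8$ apart, which gives (a).

For (b), each machine quantity lies between the same powers of $2$ as the corresponding $z$. All roundings in (1) commute with integer translations. So $NF_j(X)+M_3$ is given exactly by (1) after the following changes: $(a,x,\omega)$ becomes $(a_p,X,N\Psi_p(X)+M)$, and $e_0e_1/N$ is added to $s_1$.

Compare the two evaluations in order, supposing that all earlier rounded values agree. The earlier errors then differ by $O(c_0\eta)$, and so do the arguments of the next multiplication. By safety these round to the same value. The arguments of a subtraction, or of the final store, are formed from earlier rounded values, $\nu$ and $\alpha$. They agree exactly, even when they are ties. ∎

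**Lemma 3.** *Let $\omega$ be uniform and $\delta(x)>0$.*

*(a) If $x>a^{-1/2}$, then $\mathbb P(V_i\ne V_j)>0$ for all $g,\nu,\alpha$.*

*(b) The mean of $V_j-\omega_3$ is $axe_0$ for $j\le2$, and $0$ for $j\ge3$. For $j\le2$, the law of $V_j\bmod1$ is symmetric.*

*(c) Let $a<4$, let $x$ lie in a compact subset of $(0,1)$, and let $g$ be large. Then $|V_i-V_j|\in\{0,h(f)\}$ and $\mathbb P(V_i\ne V_j)=2^{-g}r_{ij}(x)$. The function $r_{ij}$ is bounded there, and satisfies (3) when $x>1/2$.*

*Proof.* (a) For $x>1/2$, the result of each subtraction is smaller than both operands, so the subtraction is exact. Also $\omega_1+e_1$ is a multiple of $u(ax^2)$. Hence, away from ties,
$$Y_j=[\omega_3+s_j^*]_{2^{-g}h_j}.\tag{6}$$
As a function of $\omega_3$, $V_j$ can jump only where $\omega_3+s_j^*$ is an odd multiple of $2^{-g-1}h_j$. If $V_i=V_j$ almost everywhere, their jumps coincide, so $s_i^*-s_j^*$ is almost surely a dyadic rational.

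The $s_j^*$ are piecewise affine in $(\omega_1,\omega_2)$, with gradients
$$(x-1,0),\quad(0,-a),\quad(x,0),\quad(0,-a),\quad(x-1,0),\quad(-1,-a).$$
This leaves only the pairs 24 and 15. For the first,
$$s_2^*-s_4^*=a\big([\omega_2]_{u(x-x^2)}-[\omega_2]_{u(x^2)}\big).$$
This is irrational with positive probability, since $x-x^2<1/4<x^2$ and $a$ is irrational. For the pair 15 we have $s_1^*=s_5^*$, and $h_5>h_1$ because $ax^2>1>f$. The two sets of jumps are then disjoint.

(b) For $j\le2$, the variable $\omega_3+s_j$ is uniform modulo 1, and the two final roundings are odd functions. This gives the symmetry and the mean $\mathbb Es_j=axe_0$.

All of (1) is odd under $(\nu,\alpha,\omega)\mapsto-(\nu,\alpha,\omega)$. For $j\ge3$, negating only $\nu$ and $\alpha$ shifts the phases involved by even multiples of their spacings, so it changes no error. Thus $V_j-\omega_3$ is odd and periodic in $\omega$, and has mean zero.

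(c) For large $g$, both $2^g\nu$ and $2^g\alpha$ are integers. Write $2^g\omega=w+M$ with $w\in[0,1)^3$ and $M\in\mathbb Z^3$. By homogeneity,
$$2^gV_j=[v_j(x,w)+M_3]_{2^gh},\qquad h=h(f).$$
Here $v_j$ is bounded, and $M_3$ is uniform modulo $2^g$ and independent of $w$.

The ties are integers spaced $2^gh$ apart, resolved alternately upward and downward. At most one lies between the two arguments. Counting the two kinds of tie gives
$$\mathbb P(V_i\ne V_j\mid w)=\frac{|\lfloor v_i\rfloor-\lfloor v_j\rfloor|+|\lceil v_i\rceil-\lceil v_j\rceil|}{2^{g+1}h}.$$
By oddness the two terms have equal integrals, which yields (2).

Finally, (6) gives $\lfloor v_j\rfloor=\lfloor w_3+s_j^*+h_j/2\rfloor$ almost everywhere. Integration in $w_3$ gives (3). ∎

Since $f(x)>x$ on $(0,a^{-1/2}]$, the invariant measure gives positive mass to $(a^{-1/2},1)$. For $a<4$, the measure $\mu$ and all orbits from $I$ lie in a compact subset of $(0,1)$. Hence $0<\kappa_{ij}<\infty$.

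### A.3. Linear combinations of iterates

The next lemma is what allows the number of iterations to grow. A bound using only the degree would give an exponent of order $2^{-n}$.

**Lemma 4.** *Let $\Phi=\sum_{l=0}^nb_lf^l$ have real coefficients, with $1\le n\le p$, $|b_l|\le p^B$ and $|b_n|\ge p^{-B}$. For large $p$ there is $v=O(\log^2p)$ such that*
$$|\{x\in[0,1]:|\Phi''(x)|<\eta\}|\le2^{n+3}\eta^{1/v}\qquad(\eta>0).$$

*Proof.* The set is a union of at most $2^n$ intervals. It suffices to show that
$$\max_J|\Phi''|\ge(|J|/8)^v\tag{7}$$
for each interval $J=[x-\ell,x+\ell]\subset[0,1]$.

Choose an integer $t$ with $\log^2p\le2^t<2\log^2p$. If $n\le t$, then $\Phi''$ has degree less than $2^t$ and leading coefficient at least $p^{-B}$ in modulus. Chebyshev's extremal bound then gives (7). So let $k=n-t\ge1$.

*Step 1: a small degree.* Let $W_k$ be the component of $f^{-k}B(x_k,r_0)$ containing $x$. It is simply connected. The degree $D$ of $f^k$ on it is $2$ raised to the number of $j\in[1,k]$ with $1/2\in f^{k-j}W_k$.

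If $j<j'$ are two such indices, then $f^{k-j}W_k$ contains both $1/2$ and $f^{j'-j}(1/2)$. By (H2) and (P3), $j'-j\ge c\vartheta^{-j/2}$. The indices therefore grow like a tower of exponentials, and there are $O(\log^*p)$ of them. In particular,
$$D\log(2D)=o(\log\log p).$$

*Step 2: round discs.* Let $\psi$ map the unit disc conformally onto $W_k$, with $\psi(0)=x$. Then $(f^k\circ\psi-x_k)/r_0$ is a Blaschke product of degree $D$. Some circle about $0$ of radius at most $1/100$ stays at distance at least $1/(400D)$ from its zeros. On that circle its modulus is at least $(800D)^{-D}$.

By (P3), there is $s=O(D\log 2D)$ for which $f^kW_{k+s}$ has diameter less than $r_0(800D)^{-D}$. Hence $W_{k+s}\subset\psi(B(0,1/100))$. With $r=|\psi'(0)|/80$, Koebe's theorems give
$$W_{k+s}\subset B(x,r),\qquad B(x,20r)\subset W_k.$$
Since $|f(z)|\ge3|z|$ for $|z|\ge2$, we have $|f^l|<2$ on $W_k$ for $0\le l\le k$. In particular $r\le1/10$.

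*Step 3: growth on these discs.* Iterating $t$ more times gives $|\Phi|\le\exp(C\log^2p)$ on $B(x,20r)$. Cauchy's estimate and $|f'|\le4$ on $[0,1]$ give
$$|\Phi(x)|+r|\Phi'(x)|\le Cp^{B+1}4^t.\tag{8}$$

Let $G=\lim2^{-l}\log^+|f^l|$ be the Green function. It satisfies $G\circ f=2G$ and $G=\log^+|z|+O(1)$. By (P3) and compactness, every disc $B(y,r_0)$ with $y\in[0,1]$ contains a point with $G\ge c$. So some $z_0\in W_{k+s}$ satisfies
$$G(f^nz_0)\ge c2^{t-s}\ge c(\log p)^{3/2}.$$

Thus $Z=|f^nz_0|$ exceeds every fixed power of $p$, whereas $|f^lz_0|\le CZ^{1/2}$ for $l<n$. Consequently $|\Phi(z_0)|$ exceeds the bound (8) by more than $1$. Taylor's formula and Cauchy's estimate now give, with $v=O(\log^2p)$,
$$\sup_{B(x,r)}r^2|\Phi''|\ge1,\qquad\sup_{B(x,10r)}r^2|\Phi''|\le2^v.$$

*Step 4: the real interval.* Suppose $\ell\le r$. Let $\mathcal M(\rho)$ be the maximum of $r^2|\Phi''|$ on the ellipse $\{x+\ell(w+w^{-1})/2:|w|=\rho\}$. For $\rho=3r/\ell$ this ellipse encloses $B(x,r)$, and the ellipse for $2\rho$ lies in $B(x,10r)$. So $\mathcal M(\rho)\ge1$ and $\mathcal M(2\rho)\le2^v$.

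Hadamard's three-circle theorem gives $\mathcal M(1)\ge\rho^{-v}$, which implies (7). If $\ell>r$, the same argument on $[x-r,x+r]$ gives $\max_J|\Phi''|\ge3^{-v}$, which also implies (7). ∎

### A.4. Proof of Theorem 1

Put $n=n_p$. Choose a large integer $B_1$, then a much larger integer $B_2$, and set $\eta=p^{-B_2}$ and $K=p^{B_2+1}$. Note that $K^{O(n)}=2^{o(p)}$.

*Step 1: good cells.* Divide $I$ into dyadic cells $J$ of length $2^{-\lfloor p/4\rfloor}$. For $m=(m^{(k)})_{k<n}\in\mathbb Z^{3n}$ with $0<|m|\le10K^6$, write
$$\Phi_m=\sum_{k<n}m^{(k)}\cdot\Psi\circ f^k=\sum_{k\le n}b_kf^k,\qquad b_k=am_1^{(k)}+m_3^{(k-1)}+a^{-1}m_2^{(k-1)},$$
where absent entries are zero. By (H3), $|b_k|\ge K^{-C}$ unless its three integers all vanish. At $a=4$ the same holds trivially. So either Lemma 4 applies to $\Phi_m$, or $\Phi_m=m_1^{(0)}ax$ with $a<4$.

Call $J$ *good* if it contains a point $y$ such that:

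- $\delta(f^ky)\ge p^{-B_1}$ for all $k\le n$;
- $|\Phi_m''(y)|\ge2^{-p/8}$ for all nonlinear $\Phi_m$.

By (5) and Lemma 4, the other cells have total length at most
$$Cnp^{-B_1/9}+\exp\big(Cn\log p-cp/\log^2p\big)\le p^{-B-1}.\tag{9}$$
This is where the value of $n_p$ is used.

Condition on a good cell and on $\nu_0=NX_0\bmod1$. Then $X_0$ is uniform on a progression with difference $1/N$ and $L\asymp2^{3p/4}$ terms. Put $y_k=f^k(y)$ and
$$\theta^{(k)}=N\Psi_p(f_p^k(X_0)).$$
We claim that
$$\mathbb E\,e(m\cdot\theta)=O(2^{-p/8})\qquad(0<|m|\le10K^6).\tag{10}$$

For linear $\Phi_m$ the sum is geometric, with ratio $e(m_1^{(0)}a_p)$. By (H3) its average is $O(K^C/L)$.

Otherwise, note that the derivatives of $\Phi_m$ in $(a,x)$ up to order three are at most $2^{o(p)}$. As a function of the index in the progression, $m\cdot\theta$ therefore has second derivative between $\varrho=2^{-p/8}/(2N)$ and $H\varrho$ in modulus, where $H=2^{p/8+o(p)}$. Van der Corput's second derivative test bounds the average by $O(H\varrho^{1/2}+L^{-1}\varrho^{-1/2})$. This proves (10).

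*Step 2: from exact to computed orbits.* Divide the unit cube into cubes of side $1/K$. We define *safe sequences* $Q_0,\dots,Q_{n-1}$ recursively. The cube $Q_k$ must contain a point that is $\eta$-safe for $(y_k,\nu_k)$. Fix such a point, let $c_k$ be the value of $V_i(y_k,\nu_k,\cdot)$ there, and put $\nu_{k+1}=c_k\bmod1$. By Lemma 2(a), all but a fraction $Cn2^g\eta p^{B_1}$ of sequences are safe.

Fix a safe sequence. Define an affine map $\mathcal A$ of $\mathbb R^{3n}$ by
$$(\mathcal A\zeta)^{(0)}=\zeta^{(0)},\qquad(\mathcal A\zeta)^{(k)}=\zeta^{(k)}+\big(c_{k-1}-\zeta_3^{(k-1)}\big)\Psi'(y_k).$$
Suppose that $\zeta=\theta+M$ with $M\in\mathbb Z^{3n}$, and that each $(\mathcal A\zeta)^{(k)}$ lies in $Q_k$, at distance at least $K^{-2}$ from its boundary. We claim that
$$N\Psi_p(X_k)+M^{(k)}\in Q_k\qquad(k<n).\tag{11}$$

Put $E_k=N(X_k-f_p^kX_0)$. Since $|f'_p|\le4$ on $[0,1]$, induction gives $E_k=O(4^k)$ and $X_k-y_k=O(4^k2^{-p/4})$. Hence
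$$N\Psi_p(X_k)+M^{(k)}=\zeta^{(k)}+E_k\Psi'(y_k)+O(16^k2^{-p/4}).$$
Thus (11) holds for $k=0$, and it holds for $k\ge1$ whenever $E_k=c_{k-1}-\zeta_3^{(k-1)}$.

Given (11) at step $k$, Lemma 2(b) yields $NX_{k+1}=c_k-M_3^{(k)}$. Since $Nf_p^{k+1}X_0=\theta_3^{(k)}$, we obtain $E_{k+1}=c_k-\zeta_3^{(k)}$. This completes the induction.

*Step 3: counting.* Fix a smooth probability density $\phi$ supported in $[-1,1]$, with $|\hat\phi(\xi)|\le C\exp(-|\xi|^{1/2})$. A Gevrey bump of order less than $2$ will do.

Shorten each edge of each $Q_k$ by $2K^{-2}$ at both ends, and convolve its indicator with $K^2\phi(K^2\,\cdot)$. Let $\chi$ be the tensor product of these $3n$ functions, and put
$$U(\theta)=\sum_{M\in\mathbb Z^{3n}}\chi(\mathcal A(\theta+M)).$$
By triangularity, at most one term is nonzero. So by (11), $U(\theta)$ is at most the indicator of the event that $N\Psi_p(X_k)\bmod1\in Q_k$ for all $k<n$.

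The linear part $\mathcal A_0$ is triangular with unit diagonal. Therefore
$$\hat U(0)=K^{-3n}(1-4/K)^{3n},\qquad|\hat U(m)|=|\hat\chi(\xi)|\le\prod_{l=1}^{3n}C\exp(-|\xi_l|^{1/2}/K),$$
where $m=\mathcal A_0^{\mathsf T}\xi$. In particular $|m|\le10|\xi|$.

Sum over the coordinates in triangular order. Each $\xi_l$ then runs over a translate of $\mathbb Z$, so
$$\sum_m|\hat U(m)|\le(CK^2)^{3n}.$$
The terms with $|\xi|>K^6$ contribute at most $3n(CK^2)^{3n}e^{-K^2/2}$. The other terms with $m\ne0$ are covered by (10). Thus $\mathbb E\,U(\theta)=\hat U(0)+O(2^{-p/9})$, and every safe sequence has probability at least $(1-13n/K)K^{-3n}$.

Summing these lower bounds shows that the conditional law of the sequence of cubes is within total variation
$$13n/K+Cn2^g\eta p^{B_1}\le p^{-B-1}$$
of the uniform law. Given $(J,\nu_0)$, couple it optimally with a uniform sequence. Choose $\omega^{(k)}$ uniformly in the cubes of that sequence, and choose $\tilde x$ independently and uniformly in $J$. Together with (9), this proves the theorem. ∎

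### A.5. Proof of Theorem 2

Extend $(\omega^{(k)})$ to an infinite independent sequence, and put $\tilde x_k=f^k(\tilde x)$. Starting from $\nu_0=NX_0\bmod1$ and $d_0=0$, define
$$
\begin{aligned}
\nu_{k+1}&=V_i(\tilde x_k,\nu_k,\omega^{(k)})\bmod1,\\
d_{k+1}&=V_j\big(\tilde x_k,\nu_k+d_k,\omega^{(k)}+d_k\Psi'(\tilde x_k)\big)-V_i(\tilde x_k,\nu_k,\omega^{(k)}).
\end{aligned}\tag{12}
$$
Let $\sigma=\min\{k:|d_k|>p^5\}$.

**Lemma 5.** *If $B$ in Theorem 1 is large enough, then with probability $1-O(p^{-A-1})$ we have $N(X_k'-X_k)=d_k$ for all $k\le\min(\sigma,n_p)$.*

*Proof.* Given $\tilde x$ and the past, each of the two phase vectors in (12) is uniform. By (5) and Lemma 2(a), there is a fixed $B_2$ such that, outside probability $O(p^{-A-1})$, we have $\delta(\tilde x_k)\ge p^{-B_2}$ and both vectors are $p^{-B_2}$-safe for all $k<n_p$. Take $B>B_2+A+1$.

Suppose that $NX_k\equiv\nu_k$ and $N(X_k'-X_k)=d_k$, with $|d_k|\le p^5$. Since $|X_k-\tilde x_k|=O(4^k2^{-p/4})$, we have
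$$N\Psi_p(X_k')=N\Psi_p(X_k)+d_k\Psi'(\tilde x_k)+O(2^{-p/5}).$$
Lemma 2(b) then applies to both orbits with the same $M$. It gives both identities at step $k+1$. ∎

The error in Lemma 5 is $o(\Gamma)$, so it suffices to study the first $k$ with $d_k\ne0$.

*The case $a<4$.* By Lemma 3(c), the conditional probability that $d_1=\dots=d_n=0$ is
$$\prod_{k<n}\big(1-2^{-g}r_{ij}(\tilde x_k)\big)=\exp\big(-n2^{-g}\kappa^{(n)}\big).$$
The quantity $\kappa^{(n)}$ defined by this identity is bounded, and tends to $\kappa_{ij}$ almost everywhere by Birkhoff's theorem. By concavity, $(1-e^{-s\kappa^{(n)}})/(1-e^{-s\kappa_{ij}})$ lies between $1$ and $\kappa^{(n)}/\kappa_{ij}$ for every $s>0$. Dominated convergence gives the claim.

*The case $a=4$: the rate.* For $x<2^{-1/2}$, both $Y_1$ and $Y_5$ are within $O(2^{-g}h(f))$ of $\omega_3$. The disagreement probability is then $O(2^{-g})$, uniformly in $\nu$.

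For $x>2^{-1/2}$, put $u=u(4x^2)=2^{-g-1}$ and write $h=h(f)=2^lu$. By (6), $V_5=[[\omega_3]_u]_h$, while $V_1=[\omega_3]_h$ outside probability $O(2^{-g})$. The probability that these two roundings differ is
$$P_l=\begin{cases}2^{-l-1}, & l\ge1,\\ 1-2^l, & l\le0.\end{cases}$$
Indeed, for $l\ge1$ the first rounding produces a tie with probability $2^{-l}$, and the tie is resolved on the wrong side half the time. For $l\le0$, agreement means that $\omega_3$ is within $h/2$ of $u\mathbb Z$.

Write $x=\sin^2\pi\varphi$. Then $f$ becomes $\varphi\mapsto2\varphi\bmod1$, and $\mu$ corresponds to Lebesgue measure. Let $w(\varphi)=P_l$ if $x>2^{-1/2}$, and $w(\varphi)=0$ otherwise. Put $\rho=2^{-g/2}$. The function $w$ has uniformly bounded variation, is supported in $(1/4,3/4)$, and satisfies
$$w(\varphi)\le C\min\big(1,\rho^2(\varphi-\tfrac12)^{-2}\big).\tag{13}$$

The index $l$ corresponds to $2^{l-g+1}\le f(x)<2^{l-g+2}$. Also $\mu\{x>1/2:f(x)<s\}=\pi^{-1}\arcsin\sqrt s$. Dominated convergence gives
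$$\frac1\rho\int w\longrightarrow\frac{2-\sqrt2}{\pi}\sum_{l\in\mathbb Z}2^{l/2}P_l=\frac{2-\sqrt2}{\pi}\Big(\frac{3(1+\sqrt2)}2-\frac{1+2\sqrt2}7\Big)=\frac{4+15\sqrt2}{14\pi}.$$

*The case $a=4$: the law.* Write $\tilde x=\sin^2\pi\varphi$. The estimates above give
$$\mathbb P(\tau>n)=\mathbb E\prod_{k<n}\big(1-w(2^k\varphi)\big)+O(n\rho^2),$$
and $\varphi$ has a density of bounded variation.

Average both this density and $w$ over dyadic intervals of length $2^{-g}$. This costs $O(n\rho^2)$ and preserves (13). Then drop the first $g$ factors, at a cost $O(g\rho)$. What remains is the probability that none of $n-g$ events occurs. Each event has probability $\int w$, and depends only on $g$ consecutive fair binary digits and its own independent randomization.

For $l\ge1$ and $y\in(1/4,3/4)$, (13) gives
$$2^{-l}\sum_{m=0}^{2^l-1}w\Big(\frac{y+m}{2^l}\Big)\le C2^{-l}\sum_{m\ge1}\min(1,4^l\rho^2/m^2)\le C\rho .$$
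Hence $\int w(\varphi)w(2^l\varphi)\,d\varphi\le C\rho^2$.

We now use the Chen–Stein bound [Arratia *et al.*, 1989, Theorem 1]. Suppose each event is independent of the family outside a neighbourhood of it. Then the probability that none occurs differs from its Poisson value by at most $b_1+b_2$. Here $b_1$ sums the products of probabilities over neighbouring pairs, including equal ones, and $b_2$ sums the joint probabilities of distinct neighbours. Both are $O(ng\rho^2)$, so
$$\mathbb P(\tau>n)=\exp\Big(-n\int w\Big)+O(g\rho+ng\rho^2).$$
The error is $o(n\rho)$, which proves the claim when $n\rho$ is bounded. When $n\rho\to\infty$, monotonicity in $n$ gives $\mathbb P(\tau\le n)\to1$. Passing to subsequences covers all cases. ∎

### A.6. Proof of Theorem 3

The chain (12) satisfies $d_{k+1}=f'(\tilde x_k)d_k+\Delta_k$ with $|\Delta_k|\le C_0$, for an absolute constant $C_0\ge1$. Consequently
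$$\big|d_{k+l}/\Lambda_l(\tilde x_k)-d_k\big|\le C_0S(\tilde x_k)\qquad(l\ge0).\tag{14}$$
The same bound holds for the chain (4). We say that a chain *escapes* at time $k$ if its modulus exceeds $2C_0S$ at that time.

*Growth after time $\sigma$.* Fix $x$ as in Lemma 1, and let $k\le k_*=(1-\gamma/2)p\log2/\lambda$. We have
$$X_{k+1}-x_{k+1}=a(1-X_k-x_k)(X_k-x_k)+O(2^{-p}).$$
As long as $|X_k-x_k|\le2^{-\gamma p/3}$, the multiplier is $f'(x_k)(1+O(2^{-\gamma p/4}))$, because $|f'(x_k)|\ge cp^{-5}$. Induction therefore gives
$$|X_k-x_k|\le C2^{-p}|\Lambda_k(x)|(1+S(x))\le2^{-\gamma p/3}.$$
The same holds for $X_k'$.

The difference $X_k'-X_k$ obeys a recursion of the same form, with multiplier $a(1-X_k-X_k')$. Suppose that $\sigma\le n_p$ and that the event of Lemma 5 holds. Since $p^5<|d_\sigma|\le5p^5$ and $S(x_\sigma)=O(p^4)$, we obtain
$$N(X_k'-X_k)=(1+o(1))\,d_\sigma\,\Lambda_k(x)/\Lambda_\sigma(x)\qquad(\sigma\le k\le k_*).\tag{15}$$
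The threshold is not reached before time $\sigma$. So Lemma 1 gives
$$T=t_p+\sigma+O(p^{1/2+\beta/2}).\tag{16}$$

*Proof of (i).* For fixed $g$, the law of (12) depends on $p$ only through the two values of $\alpha$. Fix $\alpha$ and a typical $\tilde x$. By (14), the limit $W=\lim d_k/\Lambda_k(\tilde x)$ exists. We show that $W\ne0$ almost surely.

Let $\mathcal F_k$ be generated by $\nu_0,\omega^{(0)},\dots,\omega^{(k-1)}$. By Lemma 3(b),
$$\mathbb E(\Delta_k\mid\mathcal F_k)=a\tilde x_kb_k,\qquad b_k=\mathbf 1_{j\le2}\,e_0(\nu_k+d_k)-\mathbf 1_{i\le2}\,e_0(\nu_k).$$
Here $b_k\in h(\tilde x_k)\mathbb Z$ and $|b_k|\le1$. Since $e_0$ is odd in $\nu$, the symmetry in Lemma 3(b) gives $\mathbb E(b_{k+1}\mid\mathcal F_k)=0$. Therefore
$$M_k:=\mathbb E\big(\Lambda_{k+1}(\tilde x)W\mid\mathcal F_k\big)=a\big((1-2\tilde x_k)d_k+\tilde x_kb_k\big).$$

Suppose $d_k\ne0$. The number $\tilde x_k$ is irrational, $d_k$ lies in a dyadic lattice, and $b_k$ lies in a finite dyadic set. So $|M_k|$ is bounded below by a positive function of $\tilde x_k$ alone. Moreover,
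$$|\Lambda_{k+1}(\tilde x)W|\le|M_k|+C_0\big(2+S(\tilde x_{k+1})\big).$$
It follows that
$$\mathbb P(W\ne0\mid\mathcal F_k)\ge\frac{|M_k|}{|M_k|+C_0(2+S(\tilde x_{k+1}))}.$$
If instead $d_k=0$ and $\tilde x_k>a^{-1/2}$, Lemma 3(a) makes $d_{k+1}\ne0$ with positive probability, for each of the finitely many values of $\nu_k$.

In both cases, $\mathbb P(W\ne0\mid\mathcal F_k)$ is at least a function of $\tilde x_k$ that is positive almost everywhere on $(a^{-1/2},1)$. By Birkhoff's theorem these conditional probabilities do not tend to $0$. By Lévy's zero–one law they tend to $\mathbf 1_{W\ne0}$. Hence $W\ne0$ almost surely.

It follows that $\sigma\to\infty$ and $\sigma=O(\log p)$ in probability. Then $\Lambda_\sigma(\tilde x)/\Lambda_\sigma(x)\to1$ in probability, since $|\tilde x-x|\le2^{1-p/4}$. So (15) becomes
$$N(X_k'-X_k)=(1+o(1))\,W\Lambda_k(x).$$
Both $|W|$ and $1/|W|$ are tight, which gives the comparison with $T^*$. The second assertion follows from (16).

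*Proof of (ii).* For the chain (4), $D_k/\Lambda_k(y)$ is a bounded martingale. When $D_k\ne0$, the conditional probability of a nonzero limit is at least $h(y_k)/(h(y_k)+C_0S(y_k))$. For almost every $y$, this is bounded below along an infinite sequence of times. Lévy's law shows that the chain almost surely either reaches $0$, where it stays, or has a nonzero normalized limit and escapes. In particular $q>0$ almost everywhere, so $0<\tilde\kappa_{ij}\le\kappa_{ij}$.

Let $q_L(y)$ be the probability of escape within $L$ steps. Let $z_L(y)$ be the probability of neither escape nor absorption within $L$ steps. Then $q_L\uparrow q$ and $z_L\downarrow0$ almost everywhere.

Fix a typical $\tilde x$. Whatever the value of $\nu_k$, the chain (12) has two properties.

- From $0$ it moves to $\pm h(\tilde x_{k+1})$ with total probability $2^{-g}r_{ij}(\tilde x_k)$, and otherwise stays at $0$. This is Lemma 3(c).
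- From any other state it follows the rule (4) outside probability $O(2^{-g})$, because $|Y_j-\omega_3|=O(2^{-g})$. That rule is symmetric in law under a change of sign.

Fix $t>0$ and put $n=\lfloor t2^g\rfloor$. Mark the times $k<n$ independently, with probabilities $2^{-g}r_{ij}(\tilde x_k)$. To each marked time attach an independent chain (4), started at $y=\tilde x_{k+1}$. By the two properties, the successive excursions of $|d_k|$ from $0$ can be coupled with the moduli of these chains, up to the first escape. The coupling can fail in three ways:

1. Two marks lie within $L+1$ steps of each other. This has probability $O(tL2^{-g})$.
2. An excursion departs from (4) within $L$ steps. This also has probability $O(tL2^{-g})$.
3. An attached chain is undecided after $L$ steps. By Birkhoff's theorem this has probability at most $t\int r_{ij}\,(z_L\circ f)\,d\mu+o(1)$.

The probability that no attached chain escapes within $L$ steps is
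$$\prod_{k<n}\big(1-2^{-g}r_{ij}(\tilde x_k)\,q_L(\tilde x_{k+1})\big)\longrightarrow\exp\Big(-t\int r_{ij}\,(q_L\circ f)\,d\mu\Big).$$
Let $p\to\infty$ and then $L\to\infty$. The first escape time $\sigma_1$ of (12) satisfies
$$\mathbb P(\sigma_1>t2^g)\to e^{-\tilde\kappa_{ij}t}.$$

Since $S(\tilde x_k)=O(p^4)$ for $k\le p$, we have $\sigma_1\le\sigma$ with probability tending to $1$. Since $|d_{\sigma_1}|\ge c$, (14) and Lemma 1 give $\sigma\le\sigma_1+O(p^{1/2+\beta/2})$. As $2^g\le p^{1-\beta}$, it follows that $\sigma\le n_p$ with probability tending to $1$.

Equation (16) now applies. Because $2^g\ge p^{1/2+\beta}$, it gives $T-t_p=\sigma_1+o(2^g)$ in probability, which proves (ii). ∎

## References

Arratia, R., Goldstein, L. & Gordon, L. [1989] "Two moments suffice for Poisson approximations: the Chen–Stein method," *Ann. Probab.* **17**, 9–25.

Avila, A. & Moreira, C. G. [2005] "Statistical properties of unimodal maps: the quadratic family," *Ann. of Math.* **161**, 831–881.

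Blokh, A. M. & Lyubich, M. Yu. [1991] "Measurable dynamics of S-unimodal maps of the interval," *Ann. Sci. École Norm. Sup.* **24**, 545–573.

Bruin, H., Rivera-Letelier, J., Shen, W. & van Strien, S. [2008] "Large derivatives, backward contraction and invariant densities for interval maps," *Invent. Math.* **172**, 509–533.

Colonna, J.-F. [1993] "The subjectivity of computers," *Commun. ACM* **36**(8), 15–18.

Diamond, P. & Vladimirov, I. [1998] "Asymptotic independence and uniform distribution of quantization errors for spatially discretized dynamical systems," *Int. J. Bifurcation and Chaos* **8**, 1479–1490.

Flockermann, P. P. [2002] *Discretizations of Expanding Maps*, PhD thesis, ETH Zürich.

Guihéneuf, P.-A. & Monge, M. [2022] "Cramér distance and discretizations of circle expanding maps I: theory," arXiv:2206.07991.

Keller, G. & Nowicki, T. [1992] "Spectral theory, zeta functions and the distribution of periodic points for Collet–Eckmann maps," *Commun. Math. Phys.* **149**, 31–69.

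Nepomuceno, E. G. & Martins, S. A. M. [2016] "A lower bound error for free-run simulation of the polynomial NARMAX," *Syst. Sci. Control Eng.* **4**, 50–58.

Nowicki, T. & van Strien, S. [1991] "Invariant measures exist under a summability condition for unimodal maps," *Invent. Math.* **105**, 123–136.

Oteo, J. A. & Ros, J. [2007] "Double precision errors in the logistic map: statistical study and dynamical interpretation," *Phys. Rev. E* **76**, 036214.

Przytycki, F., Rivera-Letelier, J. & Smirnov, S. [2003] "Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps," *Invent. Math.* **151**, 29–63.

Przytycki, F. & Rohde, S. [1998] "Porosity of Collet–Eckmann Julia sets," *Fund. Math.* **155**, 189–199.

Vladimirov, I. G. [2015] "Quantized linear systems on integer lattices: a frequency-based approach," arXiv:1501.04237.

Yabuki, M. & Tsuchiya, T. [2013] "Double precision computation of the logistic map depends on computational modes of the floating-point processing unit," arXiv:1305.3128.

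Young, L.-S. [1992] "Decay of correlations for certain quadratic maps," *Commun. Math. Phys.* **146**, 123–138.
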